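\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\Mfd}{\mathscr{M}\mathrm{fd}}
\newcommand{\Cart}{\mathscr{C}\mathrm{art}}
\newcommand{\Diff}{\mathrm{Diff}}
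\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mdl}{\mathbb{M}\mathrm{dl}}
\newcommand{\Sym}{\mathbb{S}\mathrm{ym}}
\newcommand{\Aut}{\mathbb{A}\mathrm{ut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dslash}{/\!\!/}
\newcommand{\qen}{\hfill$\triangleleft$}

\begin{document}

\title[Equivalences of higher moduli stacks]{Equivalences of Moduli $\infty$-Stacks of Higher Geometric Structures:\\ a Necessary and Sufficient Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC. Primary: 53C08. Secondary: 18N60, 55R35, 58D27.}
\keywords{Higher geometry; moduli stacks; principal $\infty$-bundles; concordance; Courant algebroids}

\begin{abstract}
Bunk and Shahbazi proved that forgetting part of the fixed data in a higher geometric moduli problem does not change the moduli $\infty$-prestack, provided that forgetting is bijective on isomorphism classes of smooth families.
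We replace this hypothesis by a necessary and sufficient criterion, valid for every forgetful morphism.
It has two parts: a condition of local isomorphism, and the triviality of a kernel in non-abelian cohomology which depends only on the homotopy types of the local automorphism groups.
On a $d$-manifold the second part holds as soon as the groups of germs of automorphisms have the same homotopy groups below degree $d$, and this range is sharp.
The main step is to prove that concordant principal $\infty$-bundles are isomorphic, for an arbitrary sheaf of $\infty$-groups which may vary over the base.

As applications, we determine the effect of any change of smooth structure $\infty$-group on moduli, and we decide when the moduli of integral NSNS supergravity solutions can be formed using the symmetries of an exact Courant algebroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

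In~\cite{BS} Bunk and Shahbazi associated to each higher geometric structure $\cG$ on a manifold $M$ a smooth higher symmetry group, and to each field theory on $\cG$ a moduli $\infty$-prestack of solutions modulo this group.
A given theory usually has several such descriptions, since one can choose how much of the field content to keep fixed.
For example, the B-field of NSNS supergravity is a connection on a fixed gerbe, but also a curving on a fixed gerbe with connective structure.
Different choices lead to different configurations and different symmetry groups.
The main theorem of~\cite{BS} states that the quotients nevertheless agree whenever the morphism which forgets the additional fixed data is bijective on isomorphism classes of smooth families.

This hypothesis is sufficient, but not necessary.
It is also global: to check it, one has to compare all smooth families of both structures on $M$.
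In~\cite{BS} this is done for higher $\U(1)$-connections by means of abelian sheaf cohomology.
Later work such as~\cite{BMNS} treats connections and infinitesimal symmetries for general higher bundles, but we are not aware of any strengthening of the criterion.
Here we determine exactly when the canonical morphism between the two moduli $\infty$-prestacks is an equivalence.
We show that the global part of the problem is purely homotopical, and we obtain from this a test which involves only germs.

The geometric input is that concordant principal $\infty$-bundles are isomorphic.
For ordinary bundles this is classical~\cite[Ch.~4]{Hus}; for diffeological groups see~\cite{CW} and~\cite[Prop.~10.3]{Pav2}, and compare~\cite[Sec.~4.1]{SS}.
Homotopy classifications up to isomorphism were obtained by Baez and Stevenson~\cite{BaS} for well-pointed topological 2-groups, and by Stevenson~\cite{Ste} for fibrant, well-sectioned simplicial parametrised groups.
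For arbitrary sheaves on manifolds, Berwick-Evans, Boavida de Brito and Pavlov~\cite{BBP} classified sections up to \emph{concordance}.
Pavlov~\cite[Prop.~4.13]{Pav1} showed that deloopings of sheaves of (simplicial) groups satisfy descent on cartesian spaces, so that bundles on $\RR^n$ are trivial.
We need a classification up to isomorphism, on all manifolds, for automorphism sheaves which need neither come from topological groups nor be locally trivial over $M$.
We prove it with no hypothesis on the sheaf of groups, by adapting the classical partition-of-unity argument.

\section{Overview of main results}

\subsection{Equivalences of moduli $\infty$-(pre)stacks}

Part~\ref{part:general} contains the general theory and Part~\ref{part:applications} the applications.
An appendix supplies two standard homotopical lemmas in the form in which we use them.

\subsubsection{The comparison morphism}

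Let $M$ be a non-empty manifold of dimension $d$, and let $\scP$ be the $\infty$-category of presheaves of spaces on the category $\Cart$ of cartesian spaces.
Following~\cite{BS}, we consider $\Diff(M)$-equivariant morphisms in $\scP$,
\begin{equation}
\label{eq:setting}
	\Sol \longrightarrow \Fix_0 \overset{p}{\longrightarrow} \Fix_1\,.
\end{equation}
Here $\Sol(c)$ is the space of families of solutions parameterised by $c \in \Cart$, while $\Fix_0$ and $\Fix_1$ describe two choices of fixed data.
Let $\cG_0 \in \Fix_0(\RR^0)$ and $\cG_1 = p(\cG_0)$.
We use the same symbols for the associated constant families.
Let $\Phi \colon \Gamma \to \Diff_{[\cG_0]}(M)$ be an action of a smooth $\infty$-group which preserves the isomorphism class of $\cG_0$.
There is a canonical monomorphism of moduli $\infty$-prestacks (Section~\ref{sec:comparison})
\[
	\kappa \colon \Mdl_\Phi(\cG_0) \longrightarrow \Mdl_\Phi(\cG_1)\,.
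\]

\begin{definition}
We say that $p$ \emph{preserves moduli at $\cG_0$} if $\kappa$ is an equivalence for every choice of $\Sol \to \Fix_0$ and $\Phi$.
\end{definition}

In this language, the main theorem of~\cite[Secs.~2.1.3, 8.2]{BS} says that $p$ preserves moduli if it is \emph{0-connected}, i.e.\ if $\pi_0\Fix_0(c) \to \pi_0\Fix_1(c)$ is bijective for every $c$.

\subsubsection{The criterion}

A \emph{local presentation} of $p$ consists, for each $c \in \Cart$, of a morphism $p_c \colon X_{0,c} \to X_{1,c}$ of sheaves on $\Mfd_{/M}$ whose value on $M$ is the map $\Fix_0(c) \to \Fix_1(c)$.
The local models used in~\cite{BS} provide local presentations, and every $p$ admits one (Example~\ref{eg:presentations}).

We call $\cF \in \Fix_i(c)$ a \emph{form} of $\cG_i$ if $\cF$ and $\cG_i$ are isomorphic over the members of some open covering of $M$.
For an open subset $U \subset M$ we set
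\[
	\scA_{i,c}(U) \coloneqq \big| [n] \longmapsto \Omega_{\cG_i} X_{i,c}(U \times \Delta_e^n) \big|\,,
\]
where $\Delta_e^n \cong \RR^n$ is the extended simplex.
This is the homotopy type of the automorphism group of $\cG_i$ over $U$.
Our main result is the following (Section~\ref{sec:criterion}).

\begin{theorem}
\label{st:main}
In the situation~\eqref{eq:setting}, let $p$ be arbitrary and choose any local presentation.
\begin{enumerate}
\item Each $\scA_{i,c}$ is a sheaf of $\infty$-groups on $M$.
There is a natural bijection $o$ from the isomorphism classes of forms of $\cG_i$ in $\Fix_i(c)$ to $\rmH^1(M;\scA_{i,c})$.
A family of solutions over $\cG_1$ lies in the image of $\kappa$ if and only if its image $\cF \in \Fix_0(c)$ is a form of $\cG_0$ and $o(\cF)$ is trivial.

\item The morphism $p$ preserves moduli at $\cG_0$ if and only if, for every $c \in \Cart$,
\begin{enumerate}
\item[(L)] each $\cF \in \Fix_0(c)$ with $p(\cF) \simeq \cG_1$ is a form of $\cG_0$, and
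\item[(T)] the map of pointed sets $\rmH^1(M;\scA_{0,c}) \to \rmH^1(M;\scA_{1,c})$ has trivial kernel.
\end{enumerate}

\item Condition \textup{(L)} holds if $p_c$ is injective on isomorphism classes of germs.
Condition \textup{(T)} holds if $\scA_{0,c} \to \scA_{1,c}$ induces isomorphisms on $\pi_j$ of all stalks for $0 \leq j < d$.
\end{enumerate}
\end{theorem}

The range $j<d$ cannot be lowered, and neither of (L) and (T) implies the other (Remark~\ref{rmk:sharp}).

\subsubsection{Necessity of the local conditions}

The conditions on germs in Theorem~\ref{st:main}(3) have a converse once $M$ is allowed to vary.
Let $p \colon X_0 \to X_1$ be any morphism of sheaves on $\Mfd$.
On each manifold $M$ it induces a morphism between the presheaves $\Fix_i(c) = X_i(c \times M)$.
We say that $p$ \emph{preserves moduli everywhere} if it does so for all $M$ and all $\cG_0 \in X_0(M)$.
For $g \in X_i(W)$, let $\scA(g)$ be the sheaf $U \mapsto |\Omega_g X_i(U \times \Delta_e^\bullet)|$ on $W$.
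Consider the following conditions, imposed for all manifolds $W$ and all $g,g' \in X_0(W)$:
\begin{enumerate}
\item[(a)] if $pg \simeq pg'$, then $g$ and $g'$ are locally isomorphic;
\item[(b)] the morphism $\scA(g) \to \scA(pg)$ is an equivalence on stalks;
\item[(c)] each automorphism of $pg$ is locally the image of an automorphism of $g$.
\end{enumerate}
All three depend only on germs of structures on the spaces $\RR^n$.
Writing $S$ for the underlying space of a presheaf, we show (Section~\ref{sec:necessity}):

\begin{theorem}
\label{st:necessity}
Let $p \colon X_0 \to X_1$ be a morphism of sheaves on $\Mfd$.
\begin{enumerate}
\item Conditions \textup{(a)} and \textup{(b)} hold if and only if $p$ preserves moduli everywhere and the map $\pi_0 S\Aut(\cG_0) \to \pi_0 S\Aut(\cG_1)$ is surjective for all $M$ and $\cG_0$.
In that case $S\Sym_\Phi(\cG_0) \to S\Sym_\Phi(\cG_1)$ is an equivalence for all $M$, $\cG_0$ and $\Phi$.

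\item Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} hold if and only if every base change of $p$ preserves moduli everywhere.
\end{enumerate}
\end{theorem}

A base change of $p$ amounts to adding the same further fixed fields to both moduli problems.

\subsubsection{Descent}

In~\cite[Sec.~9]{BS} moduli $\infty$-prestacks are shown to be $\infty$-stacks when $\Gamma$ is a sheaf of ordinary groups and the solutions lying over the class $[\cG]$ satisfy descent.
Triviality of bundles on $\RR^n$ yields a sharp form of this statement (Section~\ref{sec:descent}).

\begin{proposition}
\label{st:descent}
Let $\Sol \to \Fix$ be an equivariant morphism of sheaves, and suppose that $\cG \in \Fix(\RR^0)$ carries at least one solution.
Then $\Mdl_\Phi(\cG)$ is a sheaf if and only if the smooth $\infty$-group $\Gamma$ is a sheaf.
\end{proposition}

\subsection{Applications to principal $\infty$-bundles and supergravity}

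For principal $\infty$-bundles, condition (L) is automatic and the criterion becomes a question in ordinary homotopy theory (Section~\ref{sec:bundles}).
No truncation, smoothness or commutativity assumption on the structure groups is needed.

\begin{theorem}
\label{st:bundles}
Let $f \colon G_0 \to G_1$ be a morphism of sheaves of $\infty$-groups on $\Mfd$.
Let $p = f_*$ be the induced morphism between the presheaves $\Fix_i(c) = \bfB G_i(c \times M)$.
\begin{enumerate}
\item The morphism $p$ preserves moduli at a $G_0$-bundle $P$ if and only if $[P]$ is the only preimage of $[f_*P]$ under $[M,\rmB SG_0] \to [M,\rmB SG_1]$.
In general, $\Mdl_\Phi(f_*P)$ is a coproduct of moduli $\infty$-prestacks on $G_0$-bundles, one for each $\Gamma$-orbit of preimages.

\item Let $d \geq 2$ and let $\pi_0 SG_1$ be countable.
Then $p$ is 0-connected on all $d$-manifolds if and only if $\pi_j SG_0 \to \pi_j SG_1$ is an isomorphism for $0 \leq j < d$.
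\end{enumerate}
\end{theorem}

In Section~\ref{sec:NSNS} we consider the morphism which sends a gerbe with connective structure to its exact Courant algebroid.
It is not 0-connected in general, but it preserves moduli precisely when $\rmH^3(M;\ZZ) \to \rmH^3(M;\RR)$ is injective (Theorem~\ref{st:NSNS}).
In that case it adds a third description of integral NSNS moduli to the two which are compared in~\cite{BS}.

\subsection*{Notation}

\begin{itemize}
\item $\Mfd$ is the category of smooth, Hausdorff, second countable manifolds without boundary.
For $W \in \Mfd_{/M}$ and a manifold $T$, we regard $W \times T$ as lying over $M$ through $W$.

\item A \emph{sheaf} is a sheaf of spaces for the topology of open coverings.
We identify sheaves on $\Mfd$ with those objects of $\scP$ which satisfy descent for good open coverings (see~\cite[Sec.~4.4]{Sch} and~\cite{GM}).
A \emph{smooth $\infty$-group} is a group object in $\scP$.

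\item An \emph{isomorphism} between two sections of a presheaf is a homotopy class of paths between them.

\item $\rmB$ and $\dslash$ denote objectwise deloopings and homotopy quotients, and $\bfB$ denotes the delooping in sheaves.
For a sheaf of $\infty$-groups $\scA$ on $M$ we put $\rmH^1(M;\scA) = \pi_0(\bfB\scA(M))$.

\item $\Delta_e^n = \{x \in \RR^{n+1} \mid \sum_i x_i = 1\}$.
For a presheaf $F$ on $\Mfd_{/M}$ we put $\sfC F(W) = |F(W \times \Delta_e^\bullet)|$; this is the concordance construction used in~\cite{BBP}.
For $F \in \scP$ we put $SF = |F(\Delta_e^\bullet)|$.

\item $[T,Y]$ is the set of free homotopy classes of maps $T \to Y$.
\end{itemize}

\part{Equivalences of moduli $\infty$-stacks of higher geometric structures}
\label{part:general}

\section{The comparison morphism}
\label{sec:comparison}

In this section we recall the moduli $\infty$-prestacks of~\cite{BS} and reduce their comparison to a question about isomorphism classes.
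This step is formal, and it follows the proof of the main theorem of~\cite{BS}.

The simplicial presheaves on the category $\rmB\mathscr{D}$ of~\cite{BS} present objects of $\scP$ with a right action of $\Diff(M)$, and we work with the latter.
Let $\Sol \to \Fix$ be an equivariant morphism.
(In~\cite{BS} it factors through a presheaf of configurations. That presheaf does not affect the moduli and may be taken to be $\Sol$.)
For $\cG \in \Fix(\RR^0)$, let $\Fix_{[\cG]}(c) \subset \Fix(c)$ be the connected component of the constant family.
Let $\Diff_{[\cG]}(M)$ be its stabiliser, and let $\Sol_{[\cG]} \subset \Sol$ be its preimage.
For $\Phi \colon \Gamma \to \Diff_{[\cG]}(M)$, the automorphism and symmetry groups are determined by
\[
	\rmB\Aut(\cG) \simeq \Fix_{[\cG]}\,,
	\qquad
	\rmB\Sym_\Phi(\cG) \simeq \Fix_{[\cG]} \dslash \Gamma\,.
\]
The fibre $\Sol(\cG)$ of $\Sol \to \Fix$ over $\cG$ is also the fibre of $\Sol_{[\cG]}\dslash\Gamma \to \Fix_{[\cG]}\dslash\Gamma$.
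It therefore carries an action of $\Sym_\Phi(\cG)$, and
\[
	\Mdl_\Phi(\cG) = \Sol(\cG) \dslash \Sym_\Phi(\cG) \simeq \Sol_{[\cG]} \dslash \Gamma\,;
\]
see~\cite[Secs.~7.1, 8.1, 8.2]{BS}.

In the situation~\eqref{eq:setting} we have $\Diff_{[\cG_0]}(M) \subset \Diff_{[\cG_1]}(M)$ and $\Sol_{[\cG_0]} \subset \Sol_{[\cG_1]}$.
We define $\kappa$ as the quotient of the second inclusion by $\Gamma$.
For 0-connected $p$ this is the equivalence constructed in~\cite{BS}.
Consider the presheaf of sets
\[
	K(c) \coloneqq \big\{ [\cF] \in \pi_0\Fix_0(c) \,\big|\, p(\cF) \simeq \cG_1 \big\}\,.
\]

\begin{proposition}
\label{st:formal}
The following statements hold.
\begin{enumerate}
\item The morphism $\kappa$ is a monomorphism.
A family in $\Sol_{[\cG_1]}(c)$ defines a point of its image if and only if it lies in $\Sol_{[\cG_0]}(c)$.

\item The morphism $p$ preserves moduli at $\cG_0$ if and only if $K(c) = \{[\cG_0]\}$ for all $c$.
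In that case $\Diff_{[\cG_0]}(M) = \Diff_{[\cG_1]}(M)$.

\item Suppose that $K$ is a constant presheaf, and let $\Phi \colon \Gamma \to \Diff_{[\cG_1]}(M)$.
Then
\[
	\Mdl_\Phi(\cG_1) \simeq \coprod_{\cF} \Mdl_{\Phi_\cF}(\cF)\,,
\]
where $\cF$ runs through representatives of the $\Gamma(\RR^0)$-orbits in $K(\RR^0)$, and $\Phi_\cF$ is the restriction of $\Phi$ to the preimage $\Gamma_\cF$ of $\Diff_{[\cF]}(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each $c$, the map $\kappa$ lies over the connected space $\rmB\Gamma(c)$.
On fibres it is the inclusion $\Sol_{[\cG_0]}(c) \subset \Sol_{[\cG_1]}(c)$ of a $\Gamma(c)$-invariant union of components.
This proves~(1).

If $K(c)$ is a point, this inclusion is an equality.
The converse follows by taking $\Sol = \Fix_0$.
For $\varphi \in \Diff_{[\cG_1]}(M)(c)$ we have $[\varphi^*\cG_0] \in K(c)$, which gives the last claim in~(2).

If $K$ is constant, then $\Sol_{[\cG_1]}$ is the coproduct of the $\Sol_{[\cF]}$ for $[\cF] \in K(\RR^0)$.
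An element of $\Gamma(c)$ permutes the summands in the same way as its value at any point of $c$.
Hence the orbits of $\Gamma(c)$ are those of $\Gamma(\RR^0)$, and the stabilisers are the groups $\Gamma_\cF(c)$.
Taking quotients proves~(3).
\end{proof}

\section{Concordant principal $\infty$-bundles are isomorphic}
\label{sec:concordance}

We now prove the geometric statement on which our results rest.
A sheaf $E$ on $\Mfd_{/M}$ is \emph{pointed connected} if it comes with a section $e \in E(M)$ such that every section of $E$ is locally isomorphic to the pullback of $e$.
Equivalently, $E \simeq \bfB A$ for the sheaf of $\infty$-groups $A = \Omega_e E$~\cite[Lemma~7.2.2.11]{Lur}, and sections of $E$ are principal $A$-bundles~\cite{NSS}.

\begin{theorem}
\label{st:concordance}
Let $E$ be a pointed connected sheaf on $\Mfd_{/M}$.
For each $W \in \Mfd_{/M}$ and $n \geq 0$, the projection induces a bijection $\pi_0E(W) \to \pi_0E(W \times \RR^n)$.
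\end{theorem}

\begin{proof}
We present $E$ by a strict presheaf of Kan complexes.
Isomorphisms are then morphisms in fundamental groupoids, and their pullback is strictly functorial.
We denote all pullbacks of $e$ by $e$, and we call a section \emph{trivial} if it is isomorphic to $e$.

For sections $s,t \in E(V)$ we use two gluing principles.
\begin{enumerate}
\item[(G1)] Let $V = V' \cup V''$ be an open covering.
Isomorphisms $s \to t$ over $V'$ and $V''$ which agree over $V' \cap V''$ are restrictions of an isomorphism over $V$.
\item[(G2)] Let $V$ be the union of open subsets $V_1 \subset V_2 \subset \cdots$.
If there are isomorphisms $\phi_k \colon s \to t$ over $V_k$ with $\phi_{k+1}|_{V_k} = \phi_k$, then $s \simeq t$.
\end{enumerate}
Indeed, the spaces of paths from $s$ to $t$ form a sheaf on $V$, and $\pi_0$ of a homotopy pullback, or of the homotopy limit of a tower, surjects onto the corresponding limit of sets.

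Let $s \in E(W \times \RR)$.

\textit{(1) Merging intervals.}
Let $U \subset W$ be open, and let $J,J'$ be intersecting open intervals such that $s$ is trivial over $U \times J$ and $U \times J'$.
We claim that $s$ is trivial over $U \times (J \cup J')$.
We may assume that $J = (a,b)$ and $J' = (a',b')$ with $a<a'<b<b'$.
Choose isomorphisms $\alpha,\alpha' \colon s \to e$ over the two sets.
Then $\gamma = \alpha \circ \alpha'^{-1}$ is an automorphism of $e$ over $U \times (a',b)$.

Choose $a'<u<v<b$ and a smooth map $\rho \colon \RR \to (a',b)$ which is the identity on $(u,v)$.
Since $1 \times \rho$ is a morphism over $M$, the pullback $\tilde\gamma = (1 \times \rho)^*\gamma$ is an automorphism of $e$ over $U \times \RR$.
It agrees with $\gamma$ over $U \times (u,v)$.
Thus $\alpha$ over $U \times (a,v)$ and $\tilde\gamma \circ \alpha'$ over $U \times (u,b')$ agree on the overlap, and (G1) proves the claim.

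\textit{(2) Moving a graph in small steps.}
The section $s$ is locally trivial.
By Step~(1) and compactness of $[0,1]$, there are an open covering $\{U_k\}_{k \geq 1}$ of $W$, open intervals $J_k \supset [0,1]$, and isomorphisms $\alpha_k \colon s \to e$ over $U_k \times J_k$.
Choose a smooth partition of unity $\{\chi_k\}$ whose supports $Z_k \subset U_k$ form a locally finite family.
For $k \geq 0$ define
\[
	h_k \colon W \to W \times \RR\,,
	\qquad
	h_k(w) = \big(w, \chi_1(w) + \dots + \chi_k(w)\big)\,.
\]
These are morphisms over $M$ with values in $W \times [0,1]$, and $h_{k-1} = h_k$ on $W \setminus Z_k$.

Over $U_k$ we have the isomorphism
\[
	(h_k^*\alpha_k)^{-1} \circ h_{k-1}^*\alpha_k \colon h_{k-1}^*s \longrightarrow h_k^*s\,,
\]
and it restricts to the identity over $U_k \setminus Z_k$.
By (G1) there is an isomorphism $\psi_k \colon h_{k-1}^*s \to h_k^*s$ over $W$ which restricts to the identity over $W \setminus Z_k$.

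\textit{(3) Passing to the limit.}
Let $i_t \colon W \to W \times \RR$ be the inclusion at $t$.
By local finiteness, the sets $W_k = W \setminus \bigcup_{l>k} Z_l$ are open and increase to $W$.
We have $h_0 = i_0$, and $h_k = i_1$ on $W_k$.
Hence $\phi_k = (\psi_k \circ \dots \circ \psi_1)|_{W_k}$ is an isomorphism $i_0^*s \to i_1^*s$ over $W_k$.
Since $W_k \cap Z_{k+1} = \emptyset$, we have $\phi_{k+1}|_{W_k} = \phi_k$.
Now (G2) gives $i_0^*s \simeq i_1^*s$.

\textit{(4) Conclusion.}
Apply Step~(3), with $W \times \RR$ in place of $W$, to the pullback of $s$ along $(w,t,t') \mapsto (w,tt')$.
This gives $\mathrm{pr}^*i_0^*s \simeq s$, where $\mathrm{pr} \colon W \times \RR \to W$ is the projection.
So $\mathrm{pr}^*$ is surjective on $\pi_0$.
It is injective because $\mathrm{pr} \circ i_0 = 1_W$.
The theorem follows by induction on $n$.
\end{proof}

\section{The homotopy classification of forms}
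\label{sec:criterion}

In this section we express the isomorphism classes of sections of a pointed connected sheaf in homotopical terms and deduce Theorem~\ref{st:main}.
For sheaves on $\Mfd$, the sheaf property of $\sfC E$ is the main result of~\cite{BBP}.
We need it over $M$, where in the connected case it follows from Theorem~\ref{st:concordance}.
We write $(-)|_M$ for restriction to the open subsets of $M$.

\begin{theorem}
\label{st:forms}
Let $E$ be a pointed connected sheaf on $\Mfd_{/M}$, and put $A = \Omega_eE$ and $\scA = (\sfC A)|_M$.
\begin{enumerate}
\item The map $\pi_0E(W) \to \pi_0\sfC E(W)$ is bijective for every $W \in \Mfd_{/M}$.
\item The presheaves $\sfC E$ and $\sfC A \simeq \Omega_e\sfC E$ are sheaves, and $(\sfC E)|_M \simeq \bfB\scA$.
\end{enumerate}
In particular, there is a bijection of pointed sets $o \colon \pi_0E(M) \to \rmH^1(M;\scA)$, natural in $(E,e)$.
\end{theorem}

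\begin{proof}
By Theorem~\ref{st:concordance}, the simplicial set $\pi_0E(W \times \Delta_e^\bullet)$ is constant for every $W$.
Lemma~\ref{st:realisation}(1) therefore gives claim~(1) and the equivalence $\sfC A \simeq \Omega_e\sfC E$.

For each $n$, the functor $W \mapsto E(W \times \Delta_e^n)$ sends unions of two open subsets to pullbacks and disjoint unions to products.
By Lemma~\ref{st:realisation}(2) and~(3), so does $\sfC E$.
Hence $\sfC E$ is a sheaf by Lemma~\ref{st:MV}, and so is its loop object $\sfC A$.

By~(1), every section of $\sfC E$ comes from a section of $E$, and is therefore locally isomorphic to $e$.
Thus $(\sfC E)|_M$ is a pointed connected sheaf on $M$ with loop group $\scA$.
By~\cite[Lemma~7.2.2.11]{Lur} it is naturally equivalent to $\bfB\scA$.
\end{proof}

For any sheaf $F$ on $\Mfd$ there is a natural equivalence $\sfC F(T) \simeq \Map(T,SF)$~\cite[Thm.~1.1]{BBP}.
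We combine this with Theorem~\ref{st:forms}.

\begin{corollary}
\label{st:classification}
In the setting of Theorem~\ref{st:forms}, for each manifold $T$ there are natural bijections
\[
	\pi_0E(M \times T) \cong [T,\sfC E(M)]\,,
	\qquad
	\pi_0\sfC A(M \times T) \cong [T,\scA(M)]\,.
\]
In particular, for every sheaf of $\infty$-groups $G$ on $\Mfd$, the isomorphism classes of principal $G$-bundles on $T$ are in natural bijection with $[T,\rmB SG]$.
\end{corollary}

\begin{proof}
Apply the quoted equivalence to the sheaves $E(M \times -)$ and $A(M \times -)$, and use Theorem~\ref{st:forms}(1).
For the last claim take $M = \RR^0$ and $E = \bfB G$, so that $\sfC E(M) \simeq \rmB SG$.
\end{proof}

We also need two facts about sheaves on a $d$-manifold $M$.
Their $\infty$-topos has homotopy dimension at most $d$~\cite[Thm.~7.2.3.6]{Lur}.
Hence taking global sections sends $(d{+}1)$-connective morphisms to $1$-connective ones~\cite[Lemma~7.2.1.7]{Lur}, which gives
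\begin{equation}
\label{eq:truncation}
	\pi_0Y(M) \cong \pi_0(\tau_{\leq d}Y)(M)
\end{equation}
for every sheaf $Y$.
Moreover, this $\infty$-topos is hypercomplete~\cite[Cor.~7.2.1.12]{Lur}, so equivalences are detected on stalks.

\begin{proof}[Proof of Theorem~\ref{st:main}]
Fix $c \in \Cart$.
Let $E_i \subset X_{i,c}$ be the subsheaf of those sections which are locally isomorphic to the pullback of $\cG_i$.
It is pointed connected, and $\pi_0E_i(M) \subset \pi_0\Fix_i(c)$ is the set of classes of forms of $\cG_i$.
Further, $\scA_{i,c} = (\sfC\,\Omega E_i)|_M$.
Claim~(1) now follows from Theorem~\ref{st:forms} and Proposition~\ref{st:formal}(1).

The morphism $p_c$ restricts to a pointed morphism $E_0 \to E_1$.
By naturality, $o$ restricts to a bijection
\[
	K(c) \cap \pi_0E_0(M) \cong \ker\big(\rmH^1(M;\scA_{0,c}) \to \rmH^1(M;\scA_{1,c})\big)\,.
\]
Condition (L) says that $K(c) \subset \pi_0E_0(M)$.
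Thus $K(c) = \{[\cG_0]\}$ if and only if (L) and (T) hold, and claim~(2) follows from Proposition~\ref{st:formal}(2).

The assertion about (L) in claim~(3) is immediate.
Taking stalks commutes with delooping and truncation.
So the hypothesis on homotopy groups implies that $\tau_{\leq d}\bfB\scA_{0,c} \to \tau_{\leq d}\bfB\scA_{1,c}$ is an equivalence.
By~\eqref{eq:truncation}, the map in (T) is then bijective.
\end{proof}

\begin{example}
\label{eg:presentations}
Local presentations arise in the following ways.
\begin{enumerate}
\item Let $X$ be a local model in the sense of~\cite[Sec.~4]{BS}, that is, a sheaf on the site of families of cartesian spaces.
For fixed $c$, the presheaf $c' \mapsto X(c \times c' \to c)$ satisfies descent for good open coverings.
It therefore extends to a sheaf $X_c$ on $\Mfd$, which we restrict to $\Mfd_{/M}$.
Let $\Fix$ be the presheaf which~\cite{BS} associate to $X$, and let $\{V_a\}$ be a good open covering of $M$.
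Both $X_c(M)$ and $\Fix(c)$ are computed by evaluating $X$ on the \v{C}ech nerve of $\{c \times V_a \to c\}$.
So each morphism of local models gives a local presentation.

\item For a sheaf $X$ on $\Mfd$ one takes $X_c(W) = X(c \times W)$.
For sections of a natural bundle $Q \to M$, such as metrics, one takes the set of smooth maps $c \times W \to Q$ over $M$.

\item For arbitrary $p$, choose $m \in M$ and put $X_{i,c}(W) = \prod_{w \in W_m}\Fix_i(c)$, where $W_m$ is the set of points over $m$.
This is a sheaf, since $W \mapsto W_m$ preserves unions and intersections of open subsets.
For this presentation (T) is vacuous and (L) says that $K(c)$ is a point.
In particular, Theorem~\ref{st:main} contains the main theorem of~\cite{BS} in its full generality.
\qen
\end{enumerate}
\end{example}

\begin{remark}
\label{rmk:sharp}
Consider two examples with $\Fix_i(c) = X_i(c \times M)$ and $X_1 = *$.

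First, let $X_0 = \Map(-,K(\ZZ,d))$ and $M = \Sph^d$ with $d \geq 1$.
Then (L) holds, and the stalks of $\scA_{0,c}$ are $K(\ZZ,d{-}1)$.
So the maps on $\pi_j$ of stalks are isomorphisms for all $j \neq d-1$, whereas $K(c) \cong \ZZ$.
Thus the range in Theorem~\ref{st:main}(3) is sharp in every positive dimension.

Second, let $X_0$ be the sheaf of $(d{+}1)$-forms.
Then (T) holds for all $c$, while (L) holds for $c = \RR^0$ and fails for $c = \RR$.
In particular, the criterion cannot be restricted to $c = \RR^0$ in general.
\qen
\end{remark}

\section{Necessity of the local conditions}
\label{sec:necessity}

We now let the manifold vary.
Products with spheres allow us to recover the homotopy groups of automorphism groups from isomorphism classes.

\begin{proof}[Proof of Theorem~\ref{st:necessity}]
By Proposition~\ref{st:formal}(2), $p$ preserves moduli everywhere if and only if
\begin{equation}
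\label{eq:injective}
	\pi_0X_0(W) \longrightarrow \pi_0X_1(W) \text{ is injective for every manifold } W\,.
\end{equation}
Given $g \in X_0(W)$, let $E_0$ and $E_1$ be the pointed connected sheaves on $\Mfd_{/W}$ of sections of $X_0$ and $X_1$ which are locally isomorphic to $g$ and $pg$, respectively.
Put $Y_i = \sfC E_i(W)$.
By Theorem~\ref{st:forms},
\[
	\Omega Y_0 \simeq \scA(g)(W) = S\Aut(g)\,,
	\qquad
	\Omega Y_1 \simeq \scA(pg)(W) = S\Aut(pg)\,.
\]

\textit{Claim~(1).}
Assume (a) and (b).
Then $\scA(g) \to \scA(pg)$ is an equivalence.
By Theorem~\ref{st:forms}, so is $Y_0 \to Y_1$, and $\pi_0E_0(W) \to \pi_0E_1(W)$ is bijective.
By (a), each $g'$ with $pg' \simeq pg$ lies in $E_0(W)$.
This proves~\eqref{eq:injective}.
It also shows that $S\Aut(g) \to S\Aut(pg)$ is an equivalence.
By Lemma~\ref{st:realisation}, applying $S$ to $\rmB\Aut \to \rmB\Sym_\Phi \to \rmB\Gamma$ gives a fibre sequence $\rmB S\Aut \to \rmB S\Sym_\Phi \to \rmB S\Gamma$.
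Comparing these sequences for $g$ and $pg$ gives the statement about symmetry groups.

Conversely, assume~\eqref{eq:injective} and the surjectivity condition.
Then (a) is clear.
For $k \geq 1$, apply~\eqref{eq:injective} to $W \times \Sph^k$.
By Corollary~\ref{st:classification}, the map $[\Sph^k,Y_0] \to [\Sph^k,Y_1]$ is injective.
A based map which is freely homotopic to the constant map is based null-homotopic, so $\pi_kY_0 \to \pi_kY_1$ is injective.

The surjectivity condition for $g$ says that $\pi_0\Omega Y_0 \to \pi_0\Omega Y_1$ is onto.
For the pullback of $g$ to $W \times \Sph^k$ it says, by Corollary~\ref{st:classification}, that $[\Sph^k,\Omega Y_0] \to [\Sph^k,\Omega Y_1]$ is onto.
Translation gives a natural bijection $[\Sph^k,\Omega Y_i] \cong \pi_0\Omega Y_i \times \pi_k\Omega Y_i$.
Hence $\Omega Y_0 \to \Omega Y_1$ is also surjective on all homotopy groups, and so it is an equivalence.
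Applying this to all open subsets of $W$ proves~(b).

\textit{Claim~(2).}
We first show that every base change of $p$ satisfies~\eqref{eq:injective} if and only if
\begin{equation}
\label{eq:fibres}
	\text{each non-empty homotopy fibre of each map } X_0(W) \to X_1(W) \text{ is connected.}
\end{equation}
Condition~\eqref{eq:fibres} is stable under base change and implies~\eqref{eq:injective}.
For the converse, regard a section of $X_1$ over $W$ as a morphism $W \to X_1$.
The homotopy fibre over this section is the fibre of $(W \times_{X_1} X_0)(W) \to \Mfd(W,W)$ over $1_W$.
The target is a set, so~\eqref{eq:injective} for this base change makes the fibre empty or connected.

Condition~\eqref{eq:fibres} implies that all automorphisms of $pg$ lift to $g$.
This gives (c) and the surjectivity condition in claim~(1), and therefore also (a) and (b).

Conversely, assume (a), (b) and (c), and let $g \in X_0(W)$.
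Let $F$ be the fibre of $p$ over $pg$, a sheaf on $\Mfd_{/W}$ pointed by $g$.
A section of $F$ is a section $g'$ of $X_0$ with a path from $pg'$ to the pullback of $pg$.
By (a) we can locally identify $g'$ with $g$, and by (c) we can then locally make the path trivial.
Thus $F$ is pointed connected.
By (a) it is also the fibre of $E_0 \to E_1$.
Lemma~\ref{st:realisation}(2) identifies $\sfC F(W)$ with the fibre of $Y_0 \to Y_1$, which is contractible by the proof of claim~(1).
Theorem~\ref{st:forms}(1) now shows that $F(W)$ is connected.
This is~\eqref{eq:fibres}.
\end{proof}

\begin{remark}
The surjectivity condition in Theorem~\ref{st:necessity}(1) cannot be omitted.
The base point $* \to \bfB\U(1)$ satisfies~\eqref{eq:injective}, but not (b).
\qen
\end{remark}

\section{Descent for moduli $\infty$-prestacks}
\label{sec:descent}

Here we use only the case $M = W = \RR^0$ of Theorem~\ref{st:concordance}: a pointed connected sheaf on $\Mfd$ has connected values on cartesian spaces.
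This case is due to Pavlov~\cite[Prop.~4.13]{Pav1}.

\begin{proof}[Proof of Proposition~\ref{st:descent}]
The sections of $\Fix$ which are locally isomorphic to $\cG$ form a pointed connected sheaf.
On $\Cart$ it therefore coincides with $\Fix_{[\cG]}$.
Hence $\Fix_{[\cG]}$ and $\Sol_{[\cG]} = \Sol \times_{\Fix} \Fix_{[\cG]}$ are sheaves.

Suppose that $\Gamma$ is a sheaf.
Each space $\bfB\Gamma(c)$ is connected with loop group $\Gamma(c)$, so $\rmB\Gamma \simeq \bfB\Gamma$ is a sheaf.
Sheafification is left exact.
Thus the morphism from $\Sol_{[\cG]}\dslash\Gamma$ to its sheafification lies over $\rmB\Gamma$ and is an equivalence on the fibres over the base point.
As each $\rmB\Gamma(c)$ is connected, it is an equivalence.

Conversely, a solution on $\cG$ defines a global section of $\Mdl_\Phi(\cG)$.
The fibre of $\Sol_{[\cG]} \to \Mdl_\Phi(\cG)$ over it is equivalent to $\Gamma$.
So $\Gamma$ is a sheaf if $\Mdl_\Phi(\cG)$ is one.
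\end{proof}

\part{Applications to principal $\infty$-bundles and NSNS supergravity}
\label{part:applications}

\section{Change of structure $\infty$-group}
\label{sec:bundles}

We specialise to moduli problems whose fixed data are principal $\infty$-bundles.
The solutions remain arbitrary; for instance, they may involve any notion of connection on these bundles.

\begin{proof}[Proof of Theorem~\ref{st:bundles}]
Put $Y_i = \rmB SG_i$.
Corollary~\ref{st:classification} gives natural bijections
\[
	\pi_0\Fix_i(c) \cong [c \times M,Y_i] \cong [M,Y_i]\,.
\]
Thus $K$ is the constant presheaf whose value is the preimage of $[f_*P]$ in $[M,Y_0]$.
Claim~(1) follows from Proposition~\ref{st:formal}(2) and~(3).

A $d$-manifold is a CW complex of dimension $d$, so $[M,Y_i] \cong [M,\tau_{\leq d}Y_i]$.
This proves that the condition in claim~(2) is sufficient, without any countability assumption.

Conversely, suppose that $[M,Y_0] \to [M,Y_1]$ is bijective for all $d$-manifolds $M$.
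The manifold $(\RR^2 \setminus (\ZZ \times \{0\})) \times \RR^{d-2}$ is homotopy equivalent to a countably infinite wedge of circles.
It therefore admits a map to $Y_1$ which is surjective on $\pi_1$.
This map factors through $Y_0$ up to free homotopy, so $\pi_1Y_0 \to \pi_1Y_1$ is surjective.
Now take $M = \Sph^k \times \RR^{d-k}$ with $1 \leq k \leq d$.
We obtain a bijection of orbit sets $\pi_kY_0/\pi_1Y_0 \to \pi_kY_1/\pi_1Y_1$.
The neutral element is an orbit on its own, so $\pi_kY_0 \to \pi_kY_1$ is injective.
Its image meets every orbit, and it is $\pi_1Y_1$-invariant by the surjectivity on $\pi_1$.
Hence it is also surjective.
\end{proof}

\begin{remark}
The countability assumption is needed.
Let $G_1$ be the discrete group of countably supported permutations of an uncountable set, and let $G_0$ be the stabiliser of a point $x$.
Fundamental groups of manifolds are countable.
A homomorphism from a countable group to $G_1$ has a fixed point, so it is conjugate into $G_0$.
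If $\sigma \in G_1$ conjugates one homomorphism into $G_0$ to another, then so does the element $\tau\sigma \in G_0$, where $\tau$ exchanges $x$ and $\sigma x$.
So $p$ is 0-connected on every manifold, although $G_0 \neq G_1$.
\qen
\end{remark}

\begin{example}
Let $G_0$ be any sheaf of $\infty$-groups, let $G_1$ be the constant presheaf on $\Cart$ with value $SG_0$, and let $f$ be the canonical morphism.
Then $G_1$ is a sheaf and $Sf$ is an equivalence.
So in every moduli problem on a principal $G_0$-bundle $P$, we may keep only the classifying map $M \to \rmB SG_0$ fixed.
The smooth gauge group is then replaced by the constant $\infty$-group $\Omega_P\Map(M,\rmB SG_0)$, and the moduli $\infty$-prestack is unchanged.
\qen
\end{example}

\begin{example}
Let $n \geq 5$, and let $f \colon G_0 \to \mathrm{Spin}(n)$ be any sheaf model for the String group, so that $Sf$ is the 3-connected cover.
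Then $\rmB Sf$ is a principal $K(\ZZ,3)$-fibration, and $\rmH^3(M;\ZZ)$ acts transitively on each non-empty fibre of $[M,\rmB SG_0] \to [M,\rmB\mathrm{Spin}(n)]$.
Hence $p$ preserves moduli whenever $\rmH^3(M;\ZZ) = 0$.
This includes $M = \Sph^4$, where $p$ is not 0-connected.
\qen
\end{example}

\section{Gerbes, exact Courant algebroids and NSNS moduli}
\label{sec:NSNS}

We finish by returning to the structures studied in~\cite{BS}.

\begin{example}
\label{eg:gerbes}
Consider $n$-gerbes with $k$-connection, for $k \leq n$.
On cartesian spaces, the sheaf $X_c$ of Example~\ref{eg:presentations}(1) is the Dold-Kan construction of the vertical Deligne complex
\[
	\U(1) \to \Omega^{1,v} \to \dots \to \Omega^{k,v}
\]
on $c \times (-)$, placed in degrees $n+1,\ldots,n+1-k$.
These degrees are positive, so $X_c \simeq \bfB G_c$ for $G_c = \Omega X_c$.
The sheaves of forms are modules over the sheaf of smooth functions, and hence have contractible underlying spaces~\cite[Sec.~8.3]{BS}.
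Thus $SG_c \simeq K(\ZZ,n{+}1)$, independently of $k$ and $c$.
Corollary~\ref{st:classification} gives $\pi_0\Fix(c) \cong \rmH^{n+2}(M;\ZZ)$.
This recovers the 0-connectedness result of~\cite[Sec.~12]{BS} by a local computation.
\qen
\end{example}

Let $\Sol_{NS}$ be the presheaf of integral NSNS supergravity solutions.
Its sections are families of gerbes with connection, metrics and closed 1-forms, subject to equations which involve the connection only through its curvature.
In~\cite[Sec.~16]{BS} equivariant morphisms
\[
	\Sol_{NS} \longrightarrow \mathrm{Grb}^1_{\nabla|1} \xrightarrow{\ \mathrm{AtCA}\ } \mathrm{ECA}
\]
are constructed, whose targets describe gerbes with connective structure and exact Courant algebroids.
On isomorphism classes over $\RR^0$, the second morphism is the map $\rmH^3(M;\ZZ) \to \rmH^3(M;\RR)$.
Let $N$ be the kernel of this map; for closed $M$ it is the torsion subgroup.

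\begin{theorem}
\label{st:NSNS}
Let $(\cG,\nabla)$ be a gerbe with connective structure on $M$, and let $\cE = \mathrm{AtCA}(\cG,\nabla)$.
\begin{enumerate}
\item The morphism $\mathrm{AtCA}$ preserves moduli at $(\cG,\nabla)$ if and only if $N = 0$.
In that case, for each $\Phi \colon \Gamma \to \Diff_{[\cG]}(M)$ there are canonical equivalences
\[
	\Mdl_{NS,\Phi}(\cG) \simeq \Mdl_{NS,\Phi}(\cG,\nabla) \simeq \Mdl_{NS,\Phi}(\cE)\,.
\]
\item For arbitrary $N$ and trivial $\Gamma$, there is an equivalence $\Mdl_{NS}(\cE) \simeq \coprod_{t \in N}\Mdl_{NS}(\cG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Example~\ref{eg:gerbes}, each family of gerbes with connective structure is isomorphic to a constant family.
Two constant families of exact Courant algebroids are isomorphic if and only if their members are.
Hence $K$ is the constant presheaf with value $[\cG]+N \subset \rmH^3(M;\ZZ)$.
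Proposition~\ref{st:formal}(2) gives the criterion in claim~(1) and the second equivalence.
The first equivalence is that of~\cite[Sec.~16.3]{BS}.

By Proposition~\ref{st:formal}(3), $\Mdl_{NS}(\cE)$ is the coproduct over $t \in N$ of the subpresheaves of $\Sol_{NS}$ with class $[\cG]+t$.
Each $t \in N$ is the class of a gerbe with flat connection, by exactness of $\rmH^2(M;\RR/\ZZ) \to \rmH^3(M;\ZZ) \to \rmH^3(M;\RR)$.
Tensoring with this gerbe is invertible and preserves curvatures.
It therefore identifies the summand for $0$ with the summand for $t$.
\end{proof}

\begin{remark}
For $M = \Sph^3$ we have $N = 0$, while $\mathrm{AtCA}$ induces the inclusion $\ZZ \subset \RR$ on isomorphism classes.
So the criterion of~\cite{BS} does not apply here.
The group which is divided out in $\Mdl_{NS,\Phi}(\cE)$ is the symmetry group of the Courant algebroid.
It acts on integral solutions together with an identification of their Courant algebroid with $\cE$, so the gerbe is now part of the varying data.
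\qen
\end{remark}

\appendix

\section{Realisations and descent}

We prove the two lemmas used in Theorem~\ref{st:forms}.
Both are of a standard kind.
For the first, compare the theorem of Bousfield and Friedlander~\cite[Thm.~B.4]{BF}; for the second, compare~\cite{BBP,Pav1}.

\begin{lemma}
\label{st:realisation}
Let $Y_\bullet$ be a simplicial space such that the simplicial set $\pi_0Y_\bullet$ is constant.
\begin{enumerate}
\item The map $\pi_0Y_0 \to \pi_0|Y_\bullet|$ is bijective, and $|\Omega_yY_\bullet| \simeq \Omega_y|Y_\bullet|$ for each $y \in Y_0$.
\item Realisation preserves pullbacks $Z_\bullet \times_{Y_\bullet} Z'_\bullet$.
\item Realisation preserves arbitrary products of simplicial spaces with constant $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simplicial space $Y_\bullet$ is a coproduct of levelwise connected ones, so for (1) and (2) we may assume that it is levelwise connected.
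A point $y \in Y_0$ then gives $Y_\bullet \simeq \rmB G_\bullet$ with $G_\bullet = \Omega_yY_\bullet$.
Realisation commutes with finite products and colimits, and hence with bar constructions.
Thus $|Y_\bullet| \simeq \rmB|G_\bullet|$, which proves~(1).

Let $F_\bullet$ be the fibre of $Z_\bullet \to Y_\bullet$.
Then $Z_\bullet \simeq F_\bullet\dslash G_\bullet$ and $|Z_\bullet| \simeq |F_\bullet|\dslash|G_\bullet|$.
So $|F_\bullet|$ is the fibre of $|Z_\bullet| \to |Y_\bullet|$.
The same applies to $Z'_\bullet$ and to the pullback.
On fibres over the connected space $|Y_\bullet|$, the comparison map in~(2) is therefore the equivalence $|F_\bullet \times F'_\bullet| \to |F_\bullet| \times |F'_\bullet|$.

A product of simplicial spaces with constant $\pi_0$ again has constant $\pi_0$.
By~(1), the comparison map in~(3) is bijective on $\pi_0$, and on loop spaces it has the form $|\prod_jG^j_\bullet| \to \prod_j|G^j_\bullet|$.
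Present each simplicial $\infty$-group $G^j_\bullet$ by a bisimplicial group.
Realisation is then the diagonal, which is a simplicial group and commutes with products.
Simplicial groups are Kan complexes, so all these products are homotopy products.
\end{proof}

\begin{lemma}
\label{st:MV}
Let $F$ be a presheaf on $\Mfd_{/M}$ which sends unions of two open subsets to pullbacks, and disjoint unions of open subsets (including the empty union) to products.
Then $F$ is a sheaf.
\end{lemma}

\begin{proof}
Let $\{U_a\}$ be an open covering of $W \in \Mfd_{/M}$.
For open $V \subset W$ set
\[
	F'(V) = \lim_{[n] \in \Delta}\ \prod_{a_0,\ldots,a_n} F(V \cap U_{a_0} \cap \dots \cap U_{a_n})\,.
\]
The presheaf $F'$ has the same two properties as $F$.
Call $V$ \emph{admissible} if $F \to F'$ is an equivalence on all open subsets of $V$.
Admissible sets are closed under binary unions and disjoint unions.
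An open subset of some $U_a$ is admissible, since the induced covering of it is split.

Choose a triangulation of $W$ in which the open star of each vertex lies in some $U_a$.
In the barycentric subdivision, the open stars of the barycentres of the $k$-simplices are admissible and pairwise disjoint, for each fixed $k$.
Hence $W$ is a union of $\dim W+1$ admissible sets, and so $F(W) \simeq F'(W)$.
\end{proof}

\end{document}
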